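\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\GP}{\mathrm{GP}}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\title{\bfseries Improved bounds for geometric progressions in distance sets
in odd dimensions over prime fields}
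\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_{\GP,d}(p)$ be the maximum cardinality of a subset of $\F_p^d$ with
no nondegenerate three-term geometric progression among its distances.
Pham, Tran, and Xue placed $M_{\GP,2m+1}(p)$ between $p^{m+\frac7{26}}$ and
$Cp^{m+\frac{16}{25}}$. We improve both exponents for all large primes. Up to
logarithmic factors, we lower the upper exponent to $m+\frac35$ when
$p\not\equiv2,8\pmod{15}$ and to $m+\frac8{13}$ otherwise, and we raise the
lower exponent to $m+\log4/\log(96\sqrt3)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be an odd prime. The distance set of $E\subset\F_p^d$ is
\[
 \Delta(E)=\{(x_1-y_1)^2+\cdots+(x_d-y_d)^2:x,y\in E\}.
\]
By a theorem of Iosevich and Rudnev~\cite{IR}, it occupies a positive
proportion of $\F_p$ as soon as $d\geq2$ and $|E|\geq Cp^{\frac{d+1}2}$.
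For even $d$, Pham, Shen, Tran, and Xue~\cite{PSTX} recently reached the
exponent $\frac d2$ with a logarithmic loss. For odd $d$, the exponent
$\frac{d+1}2$ is best possible~\cite{HIKR}. Pham, Tran, and Xue~\cite{PTX}
showed that smaller sets suffice in odd dimensions if one asks only for a
geometric progression among the distances. We use their terminology.

\begin{definition}
A \emph{nondegenerate geometric progression} is a triple $x,xr,xr^2$ with
$x,r\in\F_p^\times$ and $r^2\ne1$. We write $M_{\GP,d}(p)$ for the maximum of
$|E|$ over all $E\subset\F_p^d$ for which $\Delta(E)$ contains no such triple.
\end{definition}

The main theorem of \cite{PTX} states that, for large $p$ and all $m\geq0$,
\begin{equation}\label{eq:old}
 p^{m+\frac7{26}}\leq M_{\GP,2m+1}(p)\leq Cp^{m+\frac{16}{25}}.
\end{equation}
We know of no later improvement of either bound. The following theorem
improves both. Put
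\[
 \beta=\frac{\log4}{\log(96\sqrt3)}=0.27109\ldots,
 \qquad
 U(p)=\begin{cases}
  p^{\frac35}(\log p)^{\frac15}&\text{if }p\not\equiv2,8\pmod{15},\\[2pt]
  p^{\frac8{13}}(\log p)^{\frac4{13}}&\text{if }p\equiv2,8\pmod{15}.
 \end{cases}
\]

\begin{theorem}\label{thm:main}
For all primes $p\geq7$ and all integers $m\geq0$,
\[
 \frac{c\,p^{m+\beta}}{\sqrt{\log p}}\leq M_{\GP,2m+1}(p)\leq C\,p^m\,U(p),
\]
where $c$ and $C$ are positive absolute constants.
\end{theorem}

Thus, $\frac{16}{25}=0.64$ is replaced by $0.6$ for three quarters of the
primes, and by $0.6153\ldots$ for the others. The gain in the lower bound is
smaller: $\frac7{26}=0.26923\ldots$, and the construction of \cite{PTX} gives
$0.26932\ldots$ before rounding. We do not reach the exponent
$m+\frac12=\frac d2$, which would match the even-dimensional threshold; see
Section~\ref{sec:open}.

As in \cite{PTX}, all the work takes place in dimension one, where
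$\Delta(A)=\{(a-b)^2:a,b\in A\}$. Call $A\subset\F_p$ \emph{admissible} if it
is nonempty and $\Delta(A)$ contains no nondegenerate geometric progression.

\begin{proposition}\label{prop:one}
Let $p\geq7$ be a prime.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every admissible set $A\subset\F_p$ satisfies
\begin{equation}\label{eq:key}
 |A|^2\,|A-A|\ll p^2\log p,
\end{equation}
and $|A|\ll U(p)$.
\item Some admissible set $A\subset\F_p$ satisfies
$|A|\gg p^\beta/\sqrt{\log p}$.
\end{enumerate}
\end{proposition}

Ahmadi and Shparlinski~\cite{AS} found geometric progressions in $A-A$ under
the condition $|A|\geq Cp^{\frac23}$, and \cite[Corollary~1.5]{PTX} lowered
the exponent to $\frac{16}{25}$. Part~(i) lowers it further.

\begin{corollary}\label{cor:diff}
Let $p\geq7$, and let $A\subset\F_p$ have at least $C\,U(p)$ elements, where
$C$ is a sufficiently large absolute constant. Then $A-A$ contains
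$x,tx,t^2x$ for some $x,t\in\F_p^\times$ with $t^4\ne1$.
\end{corollary}

\paragraph{Sketch of main ideas of the proofs.}
The upper bound compares two estimates for $|A-A|$.

The first is a lower bound. In \cite{PTX}, the absence of progressions with
ratio $2$ is used to prove $|A-A|\geq|A|^{\frac54}$. We use instead a root $t$
of $t^2=t+1$ or of $t^2=t-1$. For such a ratio, the third term of a
progression is the sum or the difference of the first two. Hence, among
triples of $A^3$ lying on a plane $c-b\mp a=s$, a coincidence in the single
quantity $b-ta$ already produces a progression. It follows that the additive
energy of an admissible set is at most $p|A|$, and so $|A-A|\geq|A|^3/p$.
A suitable root exists in $\F_p$ exactly when $p\not\equiv2,8\pmod{15}$.

The second estimate is \eqref{eq:key}. Here we keep the variance argument of
\cite{PTX}, but bound the variance with the Szemer\'edi--Trotter theorem over
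$\F_p$, proved recently by Lewko~\cite{Lewko} and independently by Miao and
Xie~\cite{MX}. This replaces the bound $p^2|A|^3$ of \cite{PTX} by
$|A|^6\log p$. The new bound is a centered analogue of a real estimate of
Roche-Newton and Rudnev~\cite{RR}. Our route to it, through sums of energies
over sets of slopes, goes back over $\R$ to Murphy, Roche-Newton, and
Shkredov~\cite{MRS}.

For the lower bound, we use the projection and deletion method of \cite{PTX}
with a different starting set. We isolate the two properties of the digit cube
$\{0,1,2,3\}^L$ that the method needs, and show that a Euclidean ball contains
about $4^L$ points of a random lattice with the same properties. For the ball,
the cost of the deletions is exponentially smaller.

\textbf{Structure.} In Section~\ref{sec:reduction} we deduce the theorem and
the corollary from Proposition~\ref{prop:one}. Its two parts are proved in
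Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:remarks}
collects two further consequences and the questions left open.

The notation $X\ll Y$, or $Y\gg X$, means that $X$ is at most an absolute
constant times $Y$. For a finite subset $S$ of an abelian group, $r_S(u)$ is
the number of pairs $(x,y)\in S^2$ with $x-y=u$.

\section{Reduction to dimension one}\label{sec:reduction}

We quote the following comparison.

\begin{proposition}[{\cite[Proposition~2.1]{PTX}}]\label{prop:comparison}
If $p\geq7$ is prime and $m\geq0$, then
\[
 p^mM_{\GP,1}(p)\leq M_{\GP,2m+1}(p)\leq4p^mM_{\GP,1}(p).
\]
\end{proposition}

We also use the criterion from \cite[Section~4.1]{PTX} that removes the
squares.

\begin{lemma}\label{lem:criterion}
A nonempty set $A\subset\F_p$ is admissible if and only if there are no
$x,t\in\F_p^\times$ with $t^4\ne1$ and $x,tx,t^2x\in A-A$.
\end{lemma}

\begin{proof}
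The squares of such a triple form a progression in $\Delta(A)$ with ratio
$t^2$, which is nondegenerate since $t^4\neq1$. Conversely, let $u^2,v^2,w^2$
be a nondegenerate progression with $u,v,w\in A-A$, and put $t=v/u$. Then
$t^4\ne1$ and $w^2=t^4u^2$. Hence, $t^2u=\pm w\in A-A$, and we take $x=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:diff}]
By definition, $M_{\GP,1}(p)$ is the maximum size of an admissible set.
Proposition~\ref{prop:one} therefore gives
$p^\beta/\sqrt{\log p}\ll M_{\GP,1}(p)\ll U(p)$, and
Proposition~\ref{prop:comparison} gives the theorem. A set as in the corollary
is not admissible, so Lemma~\ref{lem:criterion} provides $x$ and $t$.
\end{proof}

\section{Proof of Proposition~\ref{prop:one}\textup{(i)}}\label{sec:upper}

Throughout this section, $p\geq7$, $A\subset\F_p$ is nonempty, and $n=|A|$.

\subsection{Admissible sets have many differences}

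The next lemma is responsible for the exponent $\frac35$.

\begin{lemma}\label{lem:energy}
Suppose that $p\not\equiv2,8\pmod{15}$ and that $A$ is admissible. Then
\[
 \sum_{h\in\F_p}r_A(h)^2\leq pn
 \qquad\text{and}\qquad
 |A-A|\geq\frac{n^3}{p}.
\]
\end{lemma}

\begin{proof}
The residue of $p$ modulo $15$ is one of $1,4,7,11,13,14$. Hence,
$p\equiv\pm1\pmod5$ or $p\equiv1\pmod3$. By quadratic reciprocity, $5$ or $-3$
is a square in $\F_p$. The polynomial $X^2-X-\varepsilon$ has discriminant
$1+4\varepsilon$, so there are $\varepsilon\in\{1,-1\}$ and $t\in\F_p$ with
\begin{equation}\label{eq:ratio}
 t^2=t+\varepsilon.
\end{equation}
Clearly $t\ne0,1$. If $t=-1$, then $\varepsilon=2$ in $\F_p$, which forces
$p=3$. If $t^2=-1$, then $t=-1-\varepsilon$, so $t=-2$ and $p=5$. Thus,
$t^4\ne1$.

For $s\in\F_p$, consider the plane section
\[
 \Omega_s=\{(a,b,c)\in A^3:c-b-\varepsilon a=s\}.
\]
We claim that $(a,b,c)\mapsto b-ta$ is injective on $\Omega_s$. Suppose that
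$(a,b,c)$ and $(a',b',c')$ in $\Omega_s$ have the same image, and put
$x=a-a'$. Then $b-b'=tx$. By the equation of the plane and \eqref{eq:ratio},
\[
 c-c'=(b-b')+\varepsilon(a-a')=(t+\varepsilon)x=t^2x.
\]
Hence, $x,tx,t^2x\in A-A$. Lemma~\ref{lem:criterion} gives $x=0$, so the two
triples coincide. This proves the claim, and therefore $|\Omega_s|\leq p$ for
every $s$.

Since $r_A$ is an even function,
\[
 \sum_{h\in\F_p}r_A(h)^2
 =|\{(a,a',b,c)\in A^4:c-b=\varepsilon(a-a')\}|
 =\sum_{a'\in A}|\Omega_{-\varepsilon a'}|\leq pn.
\]
Finally, $\sum_hr_A(h)=n^2$, so the Cauchy--Schwarz inequality gives
$n^4\leq|A-A|\cdot pn$.
\end{proof}

For the remaining primes we use the bound of Pham, Tran, and Xue. We recall
their short proof.

\begin{lemma}[{\cite[Lemma~3.1]{PTX}}]\label{lem:fivefourths}
If $A$ is admissible, then $|A-A|\geq n^{\frac54}$.
\end{lemma}

\begin{proof}
Put $K=|A-A|/n$. Pl\"unnecke's inequality (see \cite{Petridis}) provides a
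nonempty $X\subset A$ with $|X-A-A|\leq K^2|X|$. The map
$(a,b,c)\mapsto(b-2a,c-2b)$ sends $A\times X\times X$ into
$(X-A-A)\times(X-A-A)$. It is injective by Lemma~\ref{lem:criterion}, because
its kernel is spanned by $(1,2,4)$ and $2^4\ne1$. Hence,
$n|X|^2\leq K^4|X|^2$.
\end{proof}

\subsection{Lines with prescribed slopes}

We need the following form of the Szemer\'edi--Trotter theorem.

\begin{theorem}[{Lewko \cite[Theorem~1]{Lewko}}]\label{thm:ST}
The number of incidences between a set $P$ of points and a set $\mathcal L$ of
lines in $\F_p^2$ is at most
\[
 3(|P||\mathcal L|)^{\frac23}+|P|+|\mathcal L|+\frac{|P||\mathcal L|}{p}.
\]
\end{theorem}

For $t,s\in\F_p$, let $i_t(s)$ be the number of points of $A\times A$ on the
line $y=tx+s$. Then $\sum_si_t(s)=n^2$ for each $t$. Define
\[
 V(t)=\sum_{s\in\F_p}\Bigl(i_t(s)-\frac{n^2}p\Bigr)^2
     =\sum_{s\in\F_p}i_t(s)^2-\frac{n^4}{p}.
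\]
The next lemma does not require $A$ to be admissible.

\begin{lemma}\label{lem:slopes}
Suppose that $n\geq\sqrt p$. For every nonempty $T\subset\F_p$,
\begin{equation}\label{eq:slopes}
 \sum_{t\in T}V(t)\ll n^3|T|^{\frac12}.
\end{equation}
Consequently, $\sum_{t\in\F_p}V(t)^2\ll n^6\log p$.
\end{lemma}

\begin{proof}
Put $k=n|T|^{-\frac12}$. We use an elementary count when $T$ is large, and
Theorem~\ref{thm:ST} when $T$ is small.

Suppose first that $k<4n^2/p$, that is, $p<4n|T|^{\frac12}$. Each point lies
on $p$ nonvertical lines, and two distinct points lie on at most one. Hence,
$\sum_{t,s}i_t(s)^2\leq pn^2+n^4$. Since $V\geq0$,
\[
 \sum_{t\in T}V(t)\leq\sum_{t\in\F_p}V(t)\leq pn^2\leq4n^3|T|^{\frac12}.
\]

Now suppose that $k\geq4n^2/p$. In particular, $k\geq4$. For $\ell\geq k$, let
$N_\ell$ be the number of lines containing at least $\ell$ points of
$A\times A$. Theorem~\ref{thm:ST} gives
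\[
 \ell N_\ell\leq3(n^2N_\ell)^{\frac23}+n^2+N_\ell+\frac{n^2}{p}N_\ell.
\]
Each of the last two terms is at most $\ell N_\ell/4$, so
$N_\ell\ll n^4\ell^{-3}+n^2\ell^{-1}$. No line contains more than $n$ points
of $A\times A$. Hence, either $N_\ell=0$ or $\ell\leq n$, and in both cases
$N_\ell\ll n^4\ell^{-3}$. We separate the lines with fewer than $k$ points and
group the others dyadically. This gives
\[
 \sum_{t\in T}V(t)\leq\sum_{t\in T}\sum_{s\in\F_p}i_t(s)^2
 \leq kn^2|T|+\sum_{j\geq0}(2^{j+1}k)^2N_{2^jk}
 \ll kn^2|T|+\frac{n^4}{k}=2n^3|T|^{\frac12},
\]
which proves \eqref{eq:slopes}.

List the elements of $\F_p$ so that $V(t_1)\geq\cdots\geq V(t_p)$. Applying
\eqref{eq:slopes} to $\{t_1,\ldots,t_j\}$ gives $V(t_j)\ll n^3j^{-\frac12}$.
The last assertion follows by squaring and summing over $j$.
\end{proof}

\subsection{Products of two differences}

We now insert Lemma~\ref{lem:slopes} into the argument of
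\cite[Section~3.2]{PTX}. For $z\in\F_p^\times$, put
\[
 F(z)=\sum_{x\in\F_p^\times}r_A(x)\,r_A(z/x).
\]
The average of $F$ over $\F_p^\times$ is $\overline F=n^2(n-1)^2/(p-1)$.

\begin{lemma}\label{lem:variance}
If $n\geq\sqrt p$, then
\[
 \sum_{z\in\F_p^\times}\bigl(F(z)-\overline F\bigr)^2\ll n^6\log p.
\]
\end{lemma}

\begin{proof}
For $t\in\F_p^\times$, let $G(t)=\sum_{x\in\F_p^\times}r_A(x)r_A(tx)$. The
average of $G$ is also $\overline F$. Moreover, $\sum_zF(z)^2$ and
$\sum_tG(t)^2$ both equal the sum of $r_A(x)r_A(y)r_A(u)r_A(v)$ over the
solutions of $xy=uv$ in $\F_p^\times$, since this equation can be written as
$u/x=y/v$. Hence, $F$ and $G$ have the same variance.

The sum $\sum_si_t(s)^2$ is the number of solutions of $b-b'=t(a-a')$ in
$A^4$, and exactly $n^2$ of them have $a=a'$. Thus,
$G(t)=V(t)+n^4/p-n^2$, so $G$ differs from $V$ by a constant. Therefore,
\[
 \sum_{z\in\F_p^\times}\bigl(F(z)-\overline F\bigr)^2
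 =\sum_{t\in\F_p^\times}\bigl(G(t)-\overline F\bigr)^2
 \leq\sum_{t\in\F_p^\times}V(t)^2,
\]
and Lemma~\ref{lem:slopes} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}\textup{(i)}]
Let $A$ be admissible. If $n\leq6\sqrt p$, then \eqref{eq:key} follows from
$|A-A|\leq n^2$. Assume that $n>6\sqrt p$. Then
\[
 \overline F\geq\frac{n^4}{4p}>9n^2.
\]
Let $h$ be a nonzero element of $A-A$. If $x$ contributes to $F(h^2)$, then
$x,h,h^2/x$ lie in $A-A$ and form a progression with ratio $h/x$. By
Lemma~\ref{lem:criterion}, $x^4=h^4$. Thus, at most four values of $x$
contribute, and
\[
 F(h^2)\leq4n^2\leq\tfrac12\overline F.
\]
As $h$ varies, $h^2$ takes $\frac12(|A-A|-1)\gg|A-A|$ distinct values. Each of
them contributes at least $\frac14\overline F^{\,2}$ to the sum in
Lemma~\ref{lem:variance}. Hence,
\[
 |A-A|\,\frac{n^8}{p^2}\ll n^6\log p,
\]
which is \eqref{eq:key}.

If $p\not\equiv2,8\pmod{15}$, then \eqref{eq:key} and Lemma~\ref{lem:energy}
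give $n^5\ll p^3\log p$. For the other primes, \eqref{eq:key} and
Lemma~\ref{lem:fivefourths} give $n^{\frac{13}4}\ll p^2\log p$. In both cases,
$n\ll U(p)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:one}\textup{(ii)}}\label{sec:lower}

For a finite set $\cC\subset\R^L$, write
\[
 J(\cC)=\sum_{u\ne0}r_{\cC}(u)^{\frac13}.
\]
Call a nonempty finite set $\cC\subset\Z^L$ \emph{$p$-good} if it has the
following two properties.
\begin{enumerate}[label=(\alph*)]
\item The coordinates of each nonzero vector in $\cC-\cC$ have greatest common
divisor at most $3$.
\item Any two vectors in $\cC-\cC$ that are linearly dependent modulo $p$ are
linearly dependent over $\mathbb Q$.
\end{enumerate}
We first turn a $p$-good set into an admissible set. We then construct a large
$p$-good set for which $J$ is small.

\subsection{Projecting a good set}

For subsets of $\{0,1,2,3\}^L$, the next lemma is \cite[Lemma~4.1]{PTX}. The
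argument is theirs, and we include it to show that only (a) and (b) are needed.

\begin{lemma}\label{lem:projection}
Let $p>18$, and let $\cC\subset\Z^L$ be $p$-good. Suppose that
\[
 \eta:=\frac{|\cC|^2+2J(\cC)^3}{p}<|\cC|.
\]
Then there are a homomorphism $\phi:\Z^L\to\F_p$ and an admissible set
$A\subset\phi(\cC)$ with $|A|\geq|\cC|-\eta$.
\end{lemma}

\begin{proof}
Let $\cD=(\cC-\cC)\setminus\{0\}$. By (a), no vector of $\cD$ vanishes modulo
$p$. To each $\tau=(u,v,w)\in\cD^3$ we attach the quadratic form
\[
 P_\tau(X)=(v\cdot X)^2-(u\cdot X)(w\cdot X)\in\F_p[X_1,\ldots,X_L].
\]
We first show that
\begin{equation}\label{eq:identity}
 P_\tau=0\quad\Longrightarrow\quad v=\pm u.
\end{equation}
If $P_\tau=0$, unique factorization shows that $u$ and $w$ are proportional to
$v$ modulo $p$. By (b), $(u,v,w)=(\lambda_1h,\lambda_2h,\lambda_3h)$ for a
primitive vector $h\in\Z^L$ and nonzero integers $\lambda_j$. By (a),
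$|\lambda_j|\leq3$. Now $P_\tau=(\lambda_2^2-\lambda_1\lambda_3)(h\cdot X)^2$,
so $p$ divides $\lambda_2^2-\lambda_1\lambda_3$. This integer has absolute
value at most $18$, and hence is zero. For $1\leq|\lambda_j|\leq3$, that is
possible only if the three absolute values are equal. This proves
\eqref{eq:identity}.

Choose $\alpha\in\F_p^L$ uniformly at random, and put $\phi(x)=\alpha\cdot x$.
To \emph{remove} a vector $u\in\cD$ means to delete from $\cC$ the $r_\cC(u)$
points of $\cC\cap(\cC+u)$. After this, $u$ is not a difference of two
remaining points. We remove every $u\in\cD$ with $\phi(u)=0$. In addition, for
every $\tau$ with $P_\tau\ne0$ and $P_\tau(\alpha)=0$, we remove an entry of
$\tau$ at which $r_\cC$ is least.

A nonzero linear form vanishes at $\alpha$ with probability $1/p$, and a
nonzero quadratic form with probability at most $2/p$. The least of three
positive numbers does not exceed their geometric mean. Hence, the expected
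number of deleted points is at most
\[
 \frac1p\sum_{u\in\cD}r_\cC(u)
 +\frac2p\sum_{u,v,w\in\cD}\bigl(r_\cC(u)r_\cC(v)r_\cC(w)\bigr)^{\frac13}
 \leq\eta.
\]
Fix $\alpha$ for which at most $\eta$ points are deleted. Let $\cC'$ be the set
of remaining points, and put $A=\phi(\cC')$. The first rule makes $\phi$
injective on $\cC'$, so $|A|\geq|\cC|-\eta>0$.

Suppose that $x,tx,t^2x\in A-A$ with $x,t\ne0$. These elements are the images
of vectors $u,v,w\in\cC'-\cC'$, and $\tau=(u,v,w)$ satisfies
$P_\tau(\alpha)=0$. No entry of $\tau$ was removed, so $P_\tau=0$. By
\eqref{eq:identity}, $t=\pm1$. Thus, $A$ is admissible by
Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{Lattice points in a ball}

We use Siegel's mean value theorem~\cite{Siegel}. For $L\geq2$, let $\Lambda$
be a random lattice of covolume one in $\R^L$, chosen according to the
$\mathrm{SL}_L(\R)$-invariant probability measure. Then every Riemann
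integrable function $f$ with compact support satisfies
\begin{equation}\label{eq:siegel}
 \E\sum_{u\in\Lambda\setminus\{0\}}f(u)=\int_{\R^L}f(u)\,du.
\end{equation}

\begin{lemma}\label{lem:ball}
There is an absolute constant $C_0\geq1$ with the following property. For every
integer $L\geq6$ and every prime $p>400$, some $p$-good set $\cC\subset\Z^L$
satisfies
\[
 \frac{4^L}{400}\leq|\cC|\leq4^L,
 \qquad
 J(\cC)^3\leq C_0L^{\frac32}(96\sqrt3)^L\,|\cC|.
\]
\end{lemma}

\begin{proof}
Let $\cB\subset\R^L$ be the Euclidean ball about the origin with volume
$W=4^L/100$, and let $R$ be its radius. Note that $W>40$. Put
\[
 \psi(u)=\vol\bigl(\cB\cap(\cB+u)\bigr),
 \qquad
 I=\int_{\R^L}\psi(u)^{\frac13}\,du.
\]
The function $\psi$ is continuous, vanishes for $|u|\geq2R$, and has integral
$W^2$.

We begin by estimating $I$. By the parallelogram law, $\cB\cap(\cB+u)$ lies in
the ball with center $u/2$ and radius $(R^2-|u|^2/4)^{\frac12}$. Hence,
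\[
 \psi(u)\leq W\Bigl(1-\frac{|u|^2}{4R^2}\Bigr)^{\frac L2}
 \qquad(|u|\leq2R).
\]
Polar coordinates and Stirling's formula now give
\begin{align*}
 I&\leq W^{\frac13}\cdot2^LW\cdot L\int_0^1\rho^{L-1}(1-\rho^2)^{\frac L6}\,d\rho\\
 &=2^LW^{\frac43}\,
   \frac{\Gamma(\frac L2+1)\,\Gamma(\frac L6+1)}{\Gamma(\frac{2L}3+1)}
 \ll L^{\frac12}\,2^LW^{\frac43}
   \Bigl(\frac34\Bigr)^{\frac L2}\Bigl(\frac14\Bigr)^{\frac L6}.
\end{align*}
Since $W^3\leq64^L$, it follows that
\begin{equation}\label{eq:I}
 I^3\ll L^{\frac32}\Bigl(\frac{3\sqrt3}{2}\Bigr)^LW^4
 \leq L^{\frac32}(96\sqrt3)^L\,W.
\end{equation}

Next, choose $\Lambda$ as in \eqref{eq:siegel}, choose $z$ uniformly in
$\R^L/\Lambda$, and let $\cC_0=(\Lambda+z)\cap\cB$. For fixed $\Lambda$ and
$u\in\Lambda$, the number $r_{\cC_0}(u)$ counts the points of $\Lambda+z$ in
$\cB\cap(\cB+u)$. Its average over $z$ is therefore $\psi(u)$. We show that
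each of the following four conditions fails with probability at most
$\frac1{10}$.

\begin{enumerate}[label=(\arabic*)]
\item \emph{$W/2\leq|\cC_0|\leq2W$.} We have $\E|\cC_0|=\psi(0)=W$. Also,
$|\cC_0|^2=\sum_{u\in\Lambda}r_{\cC_0}(u)$, so \eqref{eq:siegel} gives
$\E|\cC_0|^2=W+W^2$. By Chebyshev's inequality, the failure probability is at
most $4/W$.

\item \emph{At most $W/4$ ordered pairs of distinct points of $\cC_0$ have
their difference in $\bigcup_{k\geq4}k\Lambda$,} where $k$ runs over integers.
Apply \eqref{eq:siegel} to each function $u\mapsto\psi(ku)$. The expected
number of such pairs is at most
\[
 W^2\sum_{k\geq4}k^{-L}\leq W^2\,4^{-L}\Bigl(1+\frac4{L-1}\Bigr)\leq\frac W{50}.
\]
By Markov's inequality, the failure probability is at most $\frac2{25}$.

\item \emph{$J(\cC_0)\leq10I$.} By concavity, the average of
$r_{\cC_0}(u)^{\frac13}$ over $z$ is at most $\psi(u)^{\frac13}$. Hence,
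$\E J(\cC_0)\leq I$ by \eqref{eq:siegel}, and Markov's inequality applies.

\item \emph{Every nonzero vector of $\Lambda$ is longer than $R/8$.} By
\eqref{eq:siegel}, the expected number of exceptions is $8^{-L}W<\frac1{100}$.
\end{enumerate}

Fix $\Lambda$ and $z$ satisfying all four conditions. Delete one point from
each pair counted in (2), and call the remaining set $\cC$. Then
$W/4\leq|\cC|\leq2W$ and $J(\cC)\leq10I$. Together with \eqref{eq:I}, this
gives the two stated estimates. After translating $\cC$ into $\Lambda$ and
choosing a basis of $\Lambda$, we regard $\cC$ as a subset of $\Z^L$. Lengths
will still refer to the original Euclidean norm.

Property (a) holds because no nonzero difference lies in $k\Lambda$ with
$k\geq4$. To check (b), suppose that $u,v\in\cC-\cC$ are independent over
$\mathbb Q$, but $au+bv\in p\Lambda$ for some integers $a,b$ that are not both
divisible by $p$. The vector $w=(au+bv)/p\in\Lambda$ has order $p$ modulo
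$\Z u+\Z v$. Hence, the two-dimensional lattice generated by $u,v,w$ has
covolume at most $|u||v|/p\leq4R^2/p$. By Minkowski's convex body theorem, it
contains a nonzero vector whose squared length is at most
\[
 \frac{16R^2}{\pi p}<\frac{R^2}{64}.
\]
This contradicts (4). Thus, $\cC$ is $p$-good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}\textup{(ii)}]
A single point is admissible, so we may assume that $p$ is large. Let $L$ be
the largest integer with
\[
 8C_0L^{\frac32}(96\sqrt3)^L\leq p,
\]
and take $\cC$ from Lemma~\ref{lem:ball}. Then $2J(\cC)^3/p\leq|\cC|/4$ and
$|\cC|/p\leq4^L/p\leq\frac18$. Lemma~\ref{lem:projection} gives an admissible
set $A$ with $|A|\geq|\cC|/2\gg4^L$.

Since $L\ll\log p$ and $L$ is maximal,
$(96\sqrt3)^L\gg p(\log p)^{-\frac32}$. By the definition of $\beta$,
\[
 |A|\gg4^L=(96\sqrt3)^{\beta L}\gg p^\beta(\log p)^{-\frac{3\beta}2}.
\]
As $\beta<\frac13$, this proves the assertion.
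\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{Even dimensions}

For large $p\equiv3\pmod4$ and odd $m$, \cite[Proposition~5.3]{PTX} gives
$M_{\GP,2m}(p)\geq p^{m-1}M_{\GP,2}(p)$. Placing an admissible set on a
coordinate axis shows that $M_{\GP,2}(p)\geq M_{\GP,1}(p)$. Hence,
\[
 M_{\GP,2m}(p)\gg\frac{p^{m-1+\beta}}{\sqrt{\log p}}
\]
in this case, which improves the exponent $m-1+\frac7{26}$ of \cite{PTX}.

\subsection{Arbitrary finite fields}

Lemma~\ref{lem:energy} uses no incidence theorem. Its proof works in any field
$\F_q$ of characteristic at least $7$ in which $5$ or $-3$ is a square. The
last condition always holds when $q$ is a square. In characteristic greater
than $18$, \cite[Lemma~3.2 and Section~5.3]{PTX} give $|A|^5|A-A|\ll q^4$ for
admissible $A\subset\F_q$, as well as the analogue of
Proposition~\ref{prop:comparison}. Combining these with $|A-A|\geq|A|^3/q$, we
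obtain
\[
 M_{\GP,2m+1}(q)\ll q^{m+\frac58}
\]
for such fields, in place of $q^{m+\frac{16}{25}}$.

\subsection{Open questions}\label{sec:open}

In even dimensions, more than $p^{\frac d2}$ points force a progression when
$p$ is large \cite[Corollary~5.2]{PTX}. By Proposition~\ref{prop:comparison},
the corresponding statement in odd dimensions amounts to the following
question, which we have not been able to settle.

\begin{question}
Is $M_{\GP,1}(p)\leq p^{\frac12+o(1)}$?
\end{question}

By \eqref{eq:key}, an admissible set with $|A-A|\gg|A|^\gamma$ has
$O\bigl((p^2\log p)^{\frac1{2+\gamma}}\bigr)$ elements. In particular, the
bound $p^{\frac12+o(1)}$ does hold for admissible sets with $|A|^{2-o(1)}$
differences. However, Lemma~\ref{lem:projection}, applied to $\{0,1,2,3\}^L$
with $p$ large in terms of $L$, gives admissible sets with $|A|=4^L$ and
$|A-A|\leq7^L$. An exponent $\gamma$ valid for all admissible sets is therefore
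at most $\log7/\log4$, and inserting it into \eqref{eq:key} cannot give an
exponent below $0.587$. A positive answer to the next question would still
extend the exponent $\frac35$ to all primes.

\begin{question}
Does every admissible set satisfy $|A-A|\gg|A|^{\frac43}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AS}
O.~Ahmadi and I.~E. Shparlinski,
\emph{Geometric progressions in sumsets over finite fields},
Monatsh. Math. \textbf{152} (2007), 177--185.

\bibitem{HIKR}
D.~Hart, A.~Iosevich, D.~Koh, and M.~Rudnev,
\emph{Averages over hyperplanes, sum-product theory in vector spaces over
finite fields and the Erd\H{o}s--Falconer distance conjecture},
Trans. Amer. Math. Soc. \textbf{363} (2011), 3255--3275.

\bibitem{IR}
A.~Iosevich and M.~Rudnev,
\emph{Erd\H{o}s distance problem in vector spaces over finite fields},
Trans. Amer. Math. Soc. \textbf{359} (2007), 6127--6142.

\bibitem{Lewko}
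M.~Lewko,
\emph{A Szemer\'edi--Trotter theorem in arbitrary fields},
arXiv:2609.27023 (2026).

\bibitem{MX}
C.~Miao and R.~Xie,
\emph{The Szemer\'edi--Trotter estimate in finite field with its applications},
arXiv:2609.35190 (2026).

\bibitem{MRS}
B.~Murphy, O.~Roche-Newton, and I.~D. Shkredov,
\emph{Variations on the sum-product problem},
SIAM J. Discrete Math. \textbf{29} (2015), 514--540.

\bibitem{Petridis}
G.~Petridis,
\emph{New proofs of Pl\"unnecke-type estimates for product sets in groups},
Combinatorica \textbf{32} (2012), 721--733.

\bibitem{PSTX}
T.~Pham, C.-Y.~Shen, D.~T. Tran, and B.~Xue,
\emph{Distance conjectures via incidence theorems},
arXiv:2610.01795 (2026).

\bibitem{PTX}
T.~Pham, D.~T. Tran, and B.~Xue,
\emph{Geometric progressions in distance sets in odd dimensions over prime
fields}, arXiv:2610.34758 (2026).

\bibitem{RR}
O.~Roche-Newton and M.~Rudnev,
\emph{On the Minkowski distances and products of sum sets},
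Israel J. Math. \textbf{209} (2015), 507--526.

\bibitem{Siegel}
C.~L. Siegel,
\emph{A mean value theorem in geometry of numbers},
Ann. of Math. (2) \textbf{46} (1945), 340--347.

\end{thebibliography}

\end{document}
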